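\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathfrak B}
\newcommand{\oo}{\mathfrak o}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Rational Betti numbers of moduli spaces of rank four Real bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for the rational Poincar\'e polynomial of the moduli space of stable Real vector bundles of rank four and odd degree over a real curve. It covers every topological type, with at most one exception on each curve. In contrast with rank two, and with mod $2$ cohomology, the answer depends on the number of real circles along which the bundle is nonorientable. It grows exponentially with that number, and the growth comes from classes that are not tautological.
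\end{abstract}

\maketitle

\section{Introduction}

Fix a compact connected Riemann surface $\Sigma$ of genus $g\geq2$ and an antiholomorphic involution $\tau$ of $\Sigma$. The components of $\Sigma^\tau$ are the \emph{real circles}. A \emph{Real bundle} is a holomorphic vector bundle $E$ with an antiholomorphic, fibrewise antilinear involution covering $\tau$. A real circle is \emph{odd} for $E$ if the fixed subbundle over it is nonorientable, and \emph{even} otherwise. We write $w(E)$ for the set of odd circles.

The $C^\infty$-type of $E$ is given by its rank $r$, its degree $d$ and the set $w=w(E)$, subject to $|w|\equiv d \bmod 2$. If $r$ and $d$ are coprime, the stable Real bundles of one type form a closed connected manifold $M(r,d,w)$ of dimension $r^2(g-1)+1$. It is a component of the real locus of the complex moduli space \cite{BHH,Sch}.

Liu--Schaffhauser \cite{LS} and Baird \cite{B1} found the mod $2$ Betti numbers of $M(r,d,w)$, which do not depend on $w$. They showed that the real Harder--Narasimhan stratification is perfect mod $2$, as the complex one is over any field \cite{AB}. The mod $2$ cohomology ring of the ambient stack is studied in \cite{DN}.

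Rational coefficients behave differently. Baird \cite{B2} showed that in rank two the unstable strata contribute nothing, provided that the odd circles do not separate $\Sigma$. The cohomology is then an exterior algebra that depends on $g$ alone. In higher rank, \cite{B3} computes Betti numbers in the range of degrees below the codimension of the unstable strata.

In rank four the strata with two pieces of rank two do contribute, and most of them have vanishing Euler class. So neither the argument of \cite{B2} nor that of \cite{AB} applies. For flat connections on nonorientable surfaces, Ho--Liu \cite{HL} and Baird \cite{B4} dealt with vanishing Euler classes by proving that all Gysin maps are zero. Here that is false as well, and the ranks of the Gysin maps have to be computed. Doing so gives our main result.

\begin{theorem}\label{main}
Let $d$ be odd, and let $B$ be a set of real circles of odd cardinality $b$ whose union does not separate $\Sigma$. The rational Poincar\'e polynomial of $M(4,d,B)$ is
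\begin{align*}
&\frac{(1+t)^g(1+t^3)^g(1+t^5)^g(1+t^7)^{g-1}-t^{4g+b-2}(1+t)^{2g+b}(1+t^3)^{2g-b-1}}{(1-t^4)^2}\\
&\quad+t^{4g+b-3}(1+t)^{2g+b}(1+t^3)^{2g-b-3}\left(2^{b-1}-1-\frac{b-1}{2}\cdot\frac{1+t+t^2}{1+t^2}\right).
\end{align*}
\end{theorem}

The hypothesis fails only when $\Sigma^\tau$ separates $\Sigma$ and every real circle is odd, which forces $g$ to be even. This is the type that is also exceptional in \cite{B2}.

For example, if $g=b=3$ the formula is $(1+t)^3$ times a palindromic polynomial of degree $30$, whose coefficients in degrees $0,\dots,15$ are
\[
1,\ 0,\ 0,\ 3,\ 2,\ 3,\ 3,\ 8,\ 12,\ 7,\ 15,\ 22,\ 30,\ 36,\ 49,\ 66.
\]
In general, the quotient by $(1+t)^g$ is the Poincar\'e polynomial of the part of the cohomology of the fixed determinant moduli space that is invariant under tensoring with $4$-torsion points of the identity component of the real Jacobian; see \cite[Section 6]{B2}.

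Call a class \emph{tautological} if it is restricted from the classifying space of the real gauge group. All classes are tautological in the complex case, in mod $2$ cohomology, and in the rank two cases of \cite{B2}.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{main},
\[
\dim H^*(M(4,d,B);\Q)=2^{4g-4}\,(4g+2^b-b-3),
\]
and the tautological classes span a subspace of dimension at most $2^{4g-4}(4g-b-1)$. In particular, for fixed $g$ the rational Betti numbers determine $b$, and they depend on no other invariant of $\tau$ or of $B$.
\end{corollary}

The proof filters the moduli stack by the degree of the destabilizing rank two subbundle, and has three steps. Hecke modifications at a nonreal point show that the filtration is periodic. Hecke modifications at real points give the first differential of its spectral sequence, and a degeneration of this differential bounds the kernel of every Gysin map from below. Finally, any larger kernel would make the cohomology of the moduli space infinite dimensional.

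We do not settle the problem in all even ranks. The method handles one Harder--Narasimhan break at a time, and from rank six on several breaks interact. The exceptional type and coefficients of odd characteristic are also left open.

\section{Preliminaries}

\subsection{Conventions}
Cohomology has rational coefficients, possibly twisted by a local system with monodromy $\pm1$. We write $C^*$ for commutative cochains and $P$ for Poincar\'e series, and we compare series coefficient by coefficient. All sheaves and morphisms are Real, and $H^i$, $\mathrm{Hom}$ and $\mathrm{Ext}^i$ of sheaves denote the real vector spaces of invariants. The symmetric difference of sets is written $\triangle$.

Let $\B(r,d,w)$ be the stack of Real bundles of the given type. It is the quotient of the contractible space of Real Cauchy--Riemann operators by the real gauge group, so it has the homotopy type of a component of the space of equivariant maps $\Sigma\to BU_r$ \cite{B1,LS}. It is also a component of the real points of the algebraic moduli stack. We use both descriptions.

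From now on $d$ and $B$ are as in Theorem \ref{main}, and
\[
\B=\B(4,d,B),\qquad M=M(4,d,B),\qquad n=\tfrac{b-1}{2},\qquad s=t^3 .
\]
The semistable substack of $\B$ is an $\R^*$-gerbe over $M$, so it has the same rational cohomology as $M$. The surface $\Sigma/\tau$ has Betti numbers $1,g,0$. Because $B$ does not separate, its circles are linearly independent in $H_1(\Sigma/\tau;\Q)$.

Fix a nonreal point $z\in\Sigma$ and put $p=\mathrm{ch}_2(E_z)\in H^4(\B)$. A cocycle representing $p$ makes the cochains of any space over $\B$ a differential graded $\Q[p]$-module.

\subsection{The real Harder--Narasimhan stratification}
We use the following facts from \cite{B1,LS,Sh}. Fixing the $C^\infty$-types of the Harder--Narasimhan quotients $E_1,\dots,E_m$ defines a smooth locally closed stratum. It is homotopy equivalent to the product of the corresponding semistable stacks, and its normal bundle has a filtration with quotients $H^1(E_i^*\otimes E_j)$, $i<j$. The Harder--Narasimhan polygon $\Pi_E\colon[0,r]\to\R$ is upper semicontinuous in families.

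Put $k_0=(d-1)/2$. For $k\geq k_0$ define an open substack
\[
U_k=\{E\in\B:\ \Pi_E(2)<k+1\}.
\]
For $k>k_0$, let $Z_k\subset U_k\setminus U_{k-1}$ be the union of the strata with two quotients of rank two and $\deg E_1=k$. Its codimension is
\[
c_k=4(g-1)+2(2k-d),\qquad\text{so}\qquad c_{k_0+1}=4g-2,\quad c_{k+1}=c_k+4 .
\]
Let $U'_k\subset U_k$ be the open substack where $\Pi_E$ lies on or below the polygon of $Z_k$. Then $U_k'\setminus U_{k-1}=Z_k$. Every unstable stratum of $\B$ that lies in no $Z_k$ has a quotient of odd rank.

We set $\C_k=C^*(U_k,U_{k-1})$ and
\[
\Theta_k=P\big(\ker(H^*(\C_k)\to H^*(U_k))\big).
\]
The long exact sequence of the pair gives
\begin{equation}\label{step}
P(U_k)-P(U_{k-1})=P(\C_k)-(1+t^{-1})\Theta_k .
\end{equation}
Our task is to find $\Theta_k$.

\section{Orientability of normal bundles}

For a family of Real bundles $E$, let $\lambda(E)$ be the orientation system of $\det R\Gamma(\Sigma,E)$. For a real circle $S$, let $\oo_S(E)$ be the orientation system of the real fibre of $E$ at a base point of $S$. Put $\oo_w=\bigotimes_{S\in w}\oo_S$.

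\begin{lemma}\label{lambda}
For a fixed Real bundle $N$ we have $\lambda(N\otimes E)\cong\lambda(E)^{\otimes\rk N}\otimes\oo_{w(N)}(E)$.
\end{lemma}

\begin{proof}
Only the $C^\infty$-type of $N$ matters. So we may take $N=\mathcal O^{\rk N-1}\oplus\mathcal O(D)$, where $D$ consists of one point on each circle of $w(N)$ together with an integer multiple of a conjugate pair of points. Twisting by a real point changes $R\Gamma$ by the real fibre there. Twisting by a conjugate pair changes it by a complex vector space, which is oriented.
\end{proof}

We need one fact from \cite[Proposition 3.1]{B2}, which rests on \cite{OT}: if the odd circles of a rank two Real bundle do not separate $\Sigma$, then every unstable stratum has nonorientable normal bundle. Such a normal bundle is $H^1(L_1^*\otimes L_2)$, and $L_1^*\otimes L_2$ has the same odd circles. By Lemma \ref{lambda}, it follows that
\begin{equation}\label{OT}
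\lambda\otimes\oo_B\ \text{ is a nontrivial local system on }\ \B(1,0,\varnothing).
\end{equation}

\begin{lemma}\label{acyclic}
Let $r$ be even, and let $Z\subset\B(r,e,w)$ be a stratum with a quotient of odd rank. Then $Z$ has zero cohomology with coefficients in the product of $\oo_{w\triangle B}$ and the orientation system of its normal bundle.
\end{lemma}

\begin{proof}
Let $E_j$ have odd rank. By \eqref{OT} there is a loop of line bundles $L$, based at $\mathcal O$, along which $\lambda\otimes\oo_B$ has monodromy $-1$. Tensoring $E_j$ with $L$ gives a homotopy from the identity of $Z$ to itself.

By Serre duality, the orientation system of the normal bundle along this homotopy is $\lambda(N\otimes L)$, where
\[
N=\bigoplus_{i<j}E_i^*\otimes E_j\ \oplus\ \bigoplus_{i>j}K_\Sigma\otimes E_i^*\otimes E_j .
\]
The bundle $N$ has odd rank, and $w(N)=w$ because $w(K_\Sigma)=\varnothing$. The system $\oo_{w\triangle B}$ becomes $\oo_{w\triangle B}(L)$. The product is $\lambda(L)\otimes\oo_B(L)$, so the monodromy is $-1$. Hence the identity of the twisted cohomology equals its own negative.
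\end{proof}

\begin{proposition}\label{levels}
We have $H^*(U_{k_0})\cong H^*(M)$. For $k>k_0$,
\[
\C_k\simeq\bigoplus_{|w|\equiv k\ (2)}C^{*-c_k}\big(\B(2,k,w)\times\B(2,d-k,w\triangle B);\ \oo_{w\triangle B}\boxtimes\oo_w\big).
\]
The cohomology of $\C_k$ is unchanged if $U_k$ is replaced by any open union of strata between $U_k'$ and $U_k$.
\end{proposition}

\begin{proof}
By Lemma \ref{acyclic} and the Thom isomorphism, strata of $\B$ with a quotient of odd rank may be discarded. This leaves the semistable locus and the $Z_k$. A local system of rank one on a product is the external product of its restrictions. So Lemma \ref{lambda} and Serre duality identify the orientation system of $H^1(E_1^*\otimes E_2)$ with $\oo_{w(E_2)}\boxtimes\oo_{w(E_1)}$. Finally, Lemma \ref{acyclic} with $r=2$ lets us replace the two semistable stacks by the full stacks.
\end{proof}

\section{Real gauge groups}

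We compute by cutting along the real circles, as in \cite{B1,B2}.

\subsection{Real loop groups}
Let $L_r^0$ and $L_r^1$ be the components of the free loop space $LBO_r$ that classify orientable and nonorientable bundles on a circle. Write $\oo$ for the orientation system of the fibre at the base point.

The double cover of $L_r^\epsilon$ defined by $\oo$ is the homotopy fibre product of two maps $BSO_r\to BSO_r\times BSO_r$: the diagonal, and the graph of the $\epsilon$-th power of a reflection. For $r=2$ it therefore has the model
\[
\Q[e]\otimes\textstyle\bigwedge(\dot e),\qquad \deg e=2,\quad\deg\dot e=1,\quad\partial\dot e=(1-(-1)^\epsilon)\,e .
\]
For $r=4$, the Euler class $e$ has degree $4$, the class $\dot e$ has degree $3$, and there is a further factor $\Q[c_2]\otimes\bigwedge(\dot c_2)$. The deck transformation negates $e$ and $\dot e$, and $c_r=\pm e^2$. Taking eigenspaces gives the following.

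\begin{lemma}\label{loops}
Let $r\in\{2,4\}$.
\begin{enumerate}
\item The even Chern classes give a cohomology equivalence $L_r^0\to\prod_{j\ \mathrm{even},\,j\leq r}LK(\Q,2j)$.
\item The even Chern classes $c_j$ with $j<r$ do the same for $L_r^1$. On $L_r^1$ the class $c_r$ and its slant product with the circle vanish.
\item $H^*(L_r^1;\oo)=0$, and $H^*(L^0_2;\oo)$ is free over $\Q[e^2]$ on $e$ and $\dot e$.
\end{enumerate}
\end{lemma}

\subsection{The classifying spaces}
Let $K_r=\prod_{j=1}^rK(\Q,2j)$, with $\tau$ acting on the $j$-th factor by $(-1)^j$. Its fixed set is equivalent to the product of the factors with $j$ even. The Chern classes give an equivariant rational equivalence $BU_r\to K_r$.

Restriction to the real circles maps $\B(r,e,w)$ to a product of spaces $L_r^\epsilon$, and maps the space $\mathrm{Maps}_\tau(\Sigma,K_r)$ to a product of copies of $LK_r^\tau$. Since $\tau$ acts freely off the real circles, the fibres of these two maps are spaces of sections, with fibres $BU_r$ and $K_r$. Their components are indexed by the degree, and corresponding components are rationally equivalent \cite{Mo}. Hence $\B(r,e,w)$ has the same cohomology, with coefficients in any $\oo_v$, as the homotopy fibre product
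\begin{equation}\label{model}
\mathrm{Maps}_\tau(\Sigma,K_r)_e\times_{\prod_SLK_r^\tau}\prod_SL_r^{\epsilon(S)} .
\end{equation}
Here $\epsilon(S)=1$ exactly when $S\in w$. The component $\mathrm{Maps}_\tau(\Sigma,K_r)_e$ is a product of Eilenberg--MacLane spaces, with
\[
\pi_i=\bigoplus_jH^{2j-i}(\Sigma;\Q)^{\tau=(-1)^j}.
\]
By Lemma \ref{loops}(1), the even circles that are not in $v$ may be omitted from \eqref{model}.

\begin{proposition}\label{rank4}
The ring $H^*(\B)$ is free over $\Q[p]$, and
\[
P(\B)=\frac{(1+t)^g(1+t^3)^g(1+t^5)^g(1+t^7)^{g-1}}{(1-t^4)^2}.
\]
\end{proposition}

\begin{proof}
The classes $c_1,c_2,c_3$ contribute the factors $K(\Q,1)^g$, $K(\Q,4)\times K(\Q,3)^g$ and $K(\Q,5)^g\times K(\Q,4)$. The generator of degree $4$ coming from $c_2$ is $-p$. By Lemma \ref{loops}(2), the class $c_4$ contributes the cohomology of $\Sigma/\tau$ relative to the circles of $B$. This has dimension $g-1$ and lies in degree one, so it gives the factor $K(\Q,7)^{g-1}$.
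\end{proof}

Now take $r=2$ and $v=w\triangle B$. If $w\not\subset B$, some circle is both odd and in $v$, so the twisted cohomology vanishes by Lemma \ref{loops}(3). Assume that $w\subset B$.

Choose disjoint invariant annuli around the circles $S\in B$, not containing $z$. Choose points $z_S$ on their boundaries, and paths from $z$ to $z_S$ that avoid the annuli. We regard $L_2^\epsilon$ as the stack of Real bundles on such an annulus. The class $a=\mathrm{ch}_2(E_{z_S})$ maps it to $K(\Q,4)$. As $\Q[a]$-modules,
\begin{align*}
K^0&:=C^*(L_2^0;\oo)\simeq\Q[a]\otimes\langle e,\dot e\rangle, &&\partial=0,\\
K^1&:=C^*(L_2^1)\simeq\Q[a]\otimes\langle1,f\rangle, &&\partial f=a,\quad\deg f=3 .
\end{align*}

Let $\LL(w)$ be the homotopy fibre product over $K(\Q,4)$ of the spaces $L_2^{\epsilon(S)}$, $S\in B$. Its twisted cochains are $\bigotimes_{S\in B}K^{\epsilon(S)}$, the tensor product being over $\Q[a]$. Restriction to the annuli and the paths gives a map $\B(2,e,w)\to\LL(w)$.

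Let $\Psi$ be the exterior algebra on the following classes:
\begin{itemize}
\item $g$ classes of degree $1$, pulled back from the real Jacobian by the determinant;
\item $g-b$ classes $\int_\alpha\mathrm{ch}_2$ of degree $3$, where the loops $\alpha$ avoid the annuli and complete $B$ to a basis of $H_1(\Sigma/\tau;\Q)$.
\end{itemize}
Since the circles of $B$ are independent in homology, \eqref{model} becomes $\LL(w)\times K(\Q,1)^g\times K(\Q,3)^{g-b}$. Thus
\begin{equation}\label{rank2}
C^*(\B(2,e,w);\oo_{B\setminus w})\simeq\Psi\otimes\bigotimes_{S\in B}K^{\epsilon(S)} .
\end{equation}

For $w\subset B$ define the Koszul complex
\[
\K(w)=\Q[a_1,a_2]\otimes\textstyle\bigwedge(f_S:S\in B),\qquad
\partial f_S=\begin{cases}a_1,&S\in w,\\ a_2,&S\notin w,\end{cases}
\]
on which $p$ acts as $a_1+a_2$. Put $\Phi=\Psi\otimes\Psi\otimes\langle e,\dot e\rangle^{\otimes B}$. Its Poincar\'e polynomial is
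\[
\varphi=(1+t)^{2g}(1+t^3)^{2g-2b}(t+t^2)^b .
\]
Proposition \ref{levels} and \eqref{rank2} give
\begin{equation}\label{Ck}
\C_k\simeq\bigoplus_{w\subset B,\ |w|\equiv k\ (2)}\Phi\otimes\K(w)[-c_k].
\end{equation}

If $w$ is $\varnothing$ or $B$, then $H^*(\K(w))$ is $\Q[p]$ tensored with an exterior algebra on $b-1$ generators. Otherwise it is an exterior algebra on $b-2$ generators, killed by $p$. Since $b$ is odd, exactly one of $\varnothing$ and $B$ occurs in \eqref{Ck}. Therefore
\begin{equation}\label{PCk}
P(\C_k)=t^{c_k}\varphi\left(\frac{(1+s)^{b-1}}{1-t^4}+(2^{b-1}-1)(1+s)^{b-2}\right).
\end{equation}

\section{Hecke modifications}

\subsection{At a nonreal point}

\begin{proposition}\label{period}
For $k\geq k_0$ there are isomorphisms of $\Q[p]$-modules
\[
H^{*+8}(\B,U_{k+2})\to H^*(\B,U_k),
\]
compatible with the long exact sequences of the triples $(\B,U_k,U_{k-1})$.
\end{proposition}

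\begin{proof}
Choose a nonreal point $x\neq z,\tau z$. Let $\mathcal H$ be the stack of inclusions $E\subset E^+$ with $E\in\B$ and $E^+/E\cong(\mathcal O_x\oplus\mathcal O_{\tau x})^2$. The projections $\pi\colon\mathcal H\to\B$ and $\pi^+\colon\mathcal H\to\B^+=\B(4,d+4,B)$ are both bundles with fibre the complex Grassmannian $\mathrm{Gr}_2(\mathbb C^4)$. We mark the substacks of $\B^+$ with a plus sign.

A subsheaf $F\subset E^+$ of rank $j$ has $\deg F\leq\deg(F\cap E)+2\min(j,2)$. Hence $\Pi_{E^+}(j)\leq\Pi_E(j)+2\min(j,2)$. So $\pi^+$ maps $\pi^{-1}(U_k)$ into $U^+_{k+4}$, and $\pi^{-1}(U'_k)$ into $U'^+_{k+4}$. We obtain $\Q[p]$-linear maps
\[
\pi_*(\pi^+)^*\colon H^{*+8}(\B^+,U^+_{k+4})\to H^*(\B,U_k),
\]
compatible with the sequences of triples.

Each degree involves only finitely many levels. So it suffices to show that the induced map $H^{*+8}(U^+_{k+4},U^+_{k+3})\to H^*(U_k,U_{k-1})$ is bijective for $k>k_0$. By Proposition \ref{levels} we may restrict to $U'^+_{k+4}$ and $U'_k$.

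Suppose that $E\in U_k'$ and $E^+\in Z^+_{k+4}$. Then $E_1^+\cap E$ has degree at least $k$. This forces $E\in Z_k$ and $E_1^+=E_1(x+\tau x)$. Thus the preimage of $Z^+_{k+4}$ in $\pi^{-1}(U_k')$ is a section of $\pi$ over $Z_k$, and it is cut out transversally because $\pi^+$ is a submersion. Under the Thom isomorphisms our map is therefore pullback along $(E_1,E_2)\mapsto(E_1(x+\tau x),E_2)$, which is an equivalence.

Finally, tensoring with a Real line bundle of degree one identifies $(\B,U_{k+2})$ with $(\B^+,U^+_{k+4})$ and preserves $p$.
\end{proof}

\begin{corollary}\label{periodcor}
\begin{enumerate}
\item For $k>l\geq k_0$, the rank of $H^*(U_k,U_l)$ over $\Q[p]$ is the sum of the ranks of $H^*(\C_{l+1}),\dots,H^*(\C_k)$.
\item $\Theta_{k+2}=t^8\Theta_k$ for all $k>k_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\delta_k\colon H^*(\C_k)\to H^{*+1}(\B,U_k)$ be the connecting map, and let $I_k$ be the Poincar\'e series of $H^*(\C_k)/\ker\delta_k$. Proposition \ref{period} gives $I_{k+2}=t^8I_k$. Summing over all levels,
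\[
(1-t^8)P(\B,U_{k_0})=\sum_{k=k_0+1}^{k_0+2}\big(P(\C_k)-(1+t)I_k\big).
\]
The series $P(\B,U_{k_0})$ differs from $P(\B)$ by a polynomial, because $H^*(M)$ is finite dimensional. By Proposition \ref{rank4} and \eqref{PCk}, the difference between $(1-t^8)P(\B)$ and $P(\C_{k_0+1})+P(\C_{k_0+2})$ has no pole at $t=1$; indeed $\varphi(1)2^{b-1}=2^{4g-1}$. So the series $I_k$, which have nonnegative integer coefficients, stay bounded as $t\to1^-$. They are therefore polynomials, and every $\delta_k$ has finite dimensional image. This proves (1).

It also shows that the kernel $T_k$ of $H^*(\B,U_k)\to H^*(\B)$ is finite dimensional, since $T_{k_0}$ is. As $H^*(\B)$ is torsion-free over $\Q[p]$, the kernel $T_k$ is exactly the torsion submodule of $H^*(\B,U_k)$. By Proposition \ref{period}, the series
\[
P(\B)-P(U_k)=P(\B,U_k)-(1+t^{-1})P(T_k)
\]
is thus multiplied by $t^8$ when $k$ increases by $2$. Now (2) follows from \eqref{step}.
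\end{proof}

\subsection{At a real point}
Fix $S\in B$ and a generator $\vartheta\in H^1(S)$. Let $\mathcal H_S$ be the stack of triples $(E^0,E^1,y)$. Here $y\in S$, and $E^\epsilon\in L_2^\epsilon$ are bundles on the annulus, one contained in the other with quotient of length one at $y$. The discussion is the same for either direction of the inclusion.

The two projections $q_\epsilon\colon\mathcal H_S\to L_2^\epsilon\times S$ are $\R P^1$-bundles. For both, the vertical orientation system is that of $E^0_y$, namely $q_0^*\oo$. The two bundles agree at $z_S$. So we obtain $\Q[a]$-linear maps of degree $-1$,
\[
T^{01}=q_{1*}q_0^*\colon K^0\to K^1\otimes H^*(S),\qquad
T^{10}=q_{0*}q_1^*\colon K^1\to K^0\otimes H^*(S).
\]

\begin{lemma}\label{local}
Up to homotopy, and up to a nonzero scalar for each map,
\[
T^{01}(\dot e)=1,\quad T^{01}(e)=\pm\vartheta,\qquad T^{10}(1)=0,\quad T^{10}(f)=e\pm\dot e\vartheta .
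\]
\end{lemma}

\begin{proof}
By Lemma \ref{loops}(3) and the Gysin sequence of $q_1$, the maps
\[
q_1^*\colon H^*(S)\to H^*(\mathcal H_S),\qquad q_{1*}\colon H^*(\mathcal H_S;q_0^*\oo)\to H^{*-1}(S)
\]
are isomorphisms. The Euler class of $q_0$ is a nonzero multiple of the Euler class of $E_y^0$, which is $e_y=e+\dot e\vartheta$ with a suitable choice of signs.

Multiplication by $e_y$ maps $\Q[e^2]\otimes\bigwedge(e\dot e,\vartheta)$ injectively into $\Q[e^2]\otimes\langle e,\dot e\rangle\otimes\bigwedge(\vartheta)$. The cokernel is $H^*(\mathcal H_S;q_0^*\oo)$. It has basis $\dot e$, $\dot e\vartheta$, and in it $e=-\dot e\vartheta$. This gives $T^{01}$ on cohomology, which suffices because $K^0$ is free.

The untwisted cochains of $\mathcal H_S$ are modelled by the cone of $e_y$. They consist of sums $u+v\theta$, with $u$ untwisted, $v$ twisted and $\partial\theta=e_y$, and $q_{0*}$ is the coefficient of $\theta$. The map $q_1^*$ sends $1$ to $1$. It sends $f$ to a primitive of $a$, and $a$ is a nonzero multiple of $e^2$. This primitive is unique up to a coboundary, since $H^3(\mathcal H_S)=0$. As $(e-\dot e\vartheta)e_y=e^2$, we may take it to be a multiple of $(e-\dot e\vartheta)\theta$.
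\end{proof}

Let $\Gamma_S$ be the stack of pairs of inclusions of rank two bundles $E_1\subset E_1^+$ and $E_2^-\subset E_2$ on $\Sigma$, whose quotients have length one and are supported at the same point $y\in S$. It is a correspondence from $(E_1,E_2)$ to $(E_1^+,E_2^-)$. The fibre of the second projection is an $\R P^1\times\R P^1$-bundle over $S$.

\begin{lemma}\label{connect}
Let $l>d/2+1$. Under Proposition \ref{levels}, the connecting map from $\C_l$ to $\C_{l+1}$ is a sum of maps from the summand $w$ to the summand $w\triangle\{S\}$, for $w\subset B$ and $S\in B$. Each of them is $\Q[p]$-linearly homotopic to a nonzero multiple of pull-push along $\Gamma_S$.
\end{lemma}

\begin{proof}
We may work in $U'_{l+1}$. Suppose that $E\in U'_{l+1}$ has a rank two subsheaf $F$ of degree $l$, and let $\mu_1\geq\dots\geq\mu_4$ be the slopes of $\Pi_E$. Then
\[
\mu_1\leq\frac{l+1}2,\qquad\mu_2\geq\frac{l-1}2,\qquad\mu_3\leq\frac{d-l+1}2 .
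\]
So $\mu_2>\mu_3$, and $E$ has a Harder--Narasimhan subbundle of rank two. It contains $F$, since otherwise $\deg F\leq\mu_1+\mu_3<l$.

Following Laumon \cite{La}, let $\mathcal Q$ be the stack of these inclusions $F\subset E$. It is proper over $U'_{l+1}$. The map $(F\subset E)\mapsto(F,E/F)$ is a smooth map from $\mathcal Q$ to the product of the stack of rank two bundles and the stack of rank two coherent sheaves.

The open part of $\mathcal Q$ where $E/F$ is locally free maps isomorphically onto $U'_{l+1}\cap(U_l\setminus U_{l-1})$. Its complement $\mathcal Q^1$ is the preimage of $Z_{l+1}$. There $E/F\cong\mathcal O_y\oplus E_2^-$ for a real point $y$, and the fibre of $\mathcal Q^1\to Z_{l+1}$ consists of the subsheaves of colength one in $E_1^+$.

Proper pushforward commutes with connecting maps. So our map is the connecting map of $(\mathcal Q,\mathcal Q\setminus\mathcal Q^1)$, followed by integration along $\mathcal Q^1\to Z_{l+1}$. By smoothness, the first of these can be computed in the stack of coherent sheaves. There the normal bundle of the locus $\{\mathcal O_y\oplus E_2^-\}$ is $\mathrm{Ext}^1(\mathcal O_y,E_2^-)$. Its total space maps to the stack, transversally to that locus, by forming the extension $E_2$. Hence the connecting map is pullback to the unit circle bundle of $\mathrm{Ext}^1(\mathcal O_y,E_2^-)$, followed by integration over the circle.

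This circle is a connected double cover of the projective line of modifications $E_2\supset E_2^-$. If $y$ lies on a circle outside $B$, the target summand is acyclic. If $y\in S\in B$, the coefficient systems already match on $\Gamma_S$, as in the definition of $T^{01}$ and $T^{10}$. An isomorphism between them on the connected double cover is unique up to sign, so we get $\pm2$ times pull-push along $\Gamma_S$. All the maps used are linear over $C^*(\B)$, and $p=a_1+a_2$ throughout $\mathcal Q$.
\end{proof}

Put
\[
W_l=H^*(\C_l\otimes^{\mathbb L}_{\Q[p]}\Q),\qquad W(w)=H^*(\K(w)/(a_1+a_2)),
\]
and let $Y\colon W_l\to W_{l+1}$ be induced by the connecting map. By \eqref{Ck}, $W_l$ is a shift of $\bigoplus_w\Phi\otimes W(w)$. Let $\iota_S$ denote contraction of $f_S$. Then $W(w)$ is the kernel of $\sum_{S\in w}\iota_S-\sum_{S\notin w}\iota_S$ on $\bigwedge(f_S)$. Grade $\Phi$ also by the number $\nu$ of degree one generators of $\Psi\otimes\Psi$ in a monomial.

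\begin{proposition}\label{first}
Let $l>d/2+1$. No component of $Y$ increases $\nu$. For $S\notin w$, the part of
\[
Y\colon\Phi\otimes W(w)\to\Phi\otimes W(w\cup\{S\})
\]
that preserves $\nu$ is a nonzero multiple of $m_S\otimes\iota_S$. Here $m_S$ is a fixed diagonal automorphism of the factor $\langle e,\dot e\rangle$ indexed by $S$.
\end{proposition}

\begin{proof}
The correspondence $\Gamma_S$ maps to a correspondence between products of two spaces $\LL(\cdot)$, obtained by replacing the factors at $S$ with $\mathcal H_S\times_S\mathcal H_S$. The square formed by the second projections is cartesian. On classes pulled back from the spaces $\LL(\cdot)$, pull-push is therefore $\int_ST^{01}\otimes T^{10}$ on the factors at $S$, in the appropriate order, and the identity on the other factors.

The degree three generators of $\Psi$ have the same pullback to $\Gamma_S$ from both sides. The two pullbacks of a degree one generator differ by a multiple of $\vartheta$, because the determinant changes by $\mathcal O(\pm y)$. By the projection formula, pull-push acts on $\Psi\otimes\Psi$ as the identity, up to terms that lower $\nu$.

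For $S\notin w$, Lemma \ref{local} shows that $\int_ST^{01}\otimes T^{10}$ kills $e\otimes1$ and $\dot e\otimes1$. It sends $e\otimes f$ and $\dot e\otimes f$ to nonzero multiples of $1\otimes e$ and $1\otimes\dot e$.
\end{proof}

\section{The spectral sequence}

We bound $\Theta_k$ from below without knowing the higher differentials. First we show that they cannot shrink the kernel predicted by the linear terms. Then we compute that kernel for a degeneration of the linear terms.

\subsection{Linear terms}
Let $\C$ be a differential graded $\Q[p]$-module with a finite filtration, whose quotients are $\C_l$ for $l\leq k$, with $\C_k$ a submodule. Assume that each $H^*(\C_l)$ is finitely generated, and is the sum of a free module and a module killed by $p$.

Then $\C_l$ has a minimal free model $(W_l\otimes\Q[p],\,pX)$, where $W_l=H^*(\C_l\otimes^{\mathbb L}\Q)$ and $X$ is a differential on $W_l$. The rank of $H^*(\C_l)$ is $\dim H(W_l,X)$. Taking iterated cones, we may assume that $\C=\bigoplus_lW_l\otimes\Q[p]$.

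Give $p^iW_l$ the \emph{order} $l+i$. The differential is
\[
\partial=pX+Y+(\text{terms raising the order by at least }2),
\]
where $Y\colon W_l\to W_{l+1}$ is induced by the connecting map. Put $D=X+Y$. It is a differential on $W_{\leq k}=\bigoplus_lW_l$ and on the quotient $W_{<k}$. It is homogeneous once the degrees in $W_l$ are raised by $4(k-l)$.

\begin{lemma}\label{linear}
Suppose that the rank of $H^*(\C)$ is the sum of the ranks of the $H^*(\C_l)$. Then:
\begin{enumerate}
\item on $W_{<k}$, the maps $D$ and $X$ have the same rank in each degree;
\item the space $W_k\cap D(W_{<k})$, formed in $W_{\leq k}$, embeds in the kernel of $H^*(\C_k)\to H^*(\C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Filter $\C[p^{-1}]$ by order. This filtration is finite in each degree, and the first page of its spectral sequence is $H(W_{\leq k},D)\otimes\Q[p^{\pm1}]$. Hence
\[
\rk H^*(\C)\leq\dim H(W_{\leq k},D)\leq\sum_l\dim H(W_l,X).
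\]
By hypothesis both inequalities are equalities. So the order spectral sequence degenerates, and so does the spectral sequence of $(W_{\leq k},D)$ filtered by $l$. The second statement implies (1). It also implies that $H(W_k,X)\to H(W_{\leq k},D)$ is injective.

Now let $u=D\big(\sum_{l<k}x_l\big)$ be a nonzero homogeneous element of $W_k$. Then $Xu=0$, and the injectivity just noted gives $u\in X(W_k)$. So $u$ is a cycle of $\C_k$ whose class is killed by $p$. The class is nonzero, because the model is minimal.

Put $x=\sum_lp^{k-1-l}x_l$. Then $y=u-\partial x$ is a cycle of $\C$ of order at least $k+1$, and its class is torsion. In every order at least $k$, the graded piece of $\C$ is the whole of $W_{\leq k}$. If the leading term of $y$ were nonzero in $H(W_{\leq k},D)$, then $y$ would be nonzero in $H^*(\C)[p^{-1}]$, by degeneration. So the leading term is a $D$-boundary, and we can raise the order of $y$ by subtracting a boundary. After finitely many steps $y$ becomes zero. Thus $u$ is a boundary in $\C$.
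\end{proof}

\subsection{The cube}
Let $\K=\bigoplus_{w\subset B}\K(w)$, with differential $\partial$ plus the maps $\iota_S\colon\K(w)\to\K(w\cup\{S\})$ for $S\notin w$. Filter it by $N=|w|$, and form $W_N$ and $D$ as above. Let $\theta_N(s)$ be the Poincar\'e polynomial of $W_N\cap D(W_{<N})$, where $s$ records the number of factors $f_S$. For $b\geq3$ put
\[
\theta(s)=(1+s)^{b-3}\big(2^{b-1}-1-n(1-s)\big),
\]
and for $b=1$ put $\theta=0$, which agrees with this formula.

\begin{lemma}\label{cube}
For $\epsilon=0,1$ we have $\sum_{N\equiv\epsilon\ (2)}\theta_N\geq\theta$.
\end{lemma}

\begin{proof}
Let $b\geq3$. The differential of $\K$ raises the sum of $N$ and the polynomial degree by exactly one, and each $W(w)$ lies in polynomial degree zero. So the model of $\K$ has differential exactly $pX+Y$. For $0<N<b$, the cohomology of the $N$-th quotient is killed by $p$, so it is represented by elements of $W_N$. Thus $\theta_N$ counts the classes in that cohomology that are hit in the spectral sequence of $\K$. We count these classes.

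The complex $\K$ is the $b$-th tensor power, over $\Q[a_1,a_2]$, of the complex with basis $1,f,1',f'$ and differential
\[
f\mapsto a_2\cdot1+1',\qquad f'\mapsto a_1\cdot1' .
\]
The latter is a resolution of $\Q[a_1,a_2]/(a_1a_2)$. Give $a_1$ the bidegree $(1,0)$, give $a_2,f,1'$ the bidegree $(0,1)$, and give $f'$ the bidegree $(1,1)$. The differential preserves bidegrees. The cohomology of $\K$ is $\Q[a_1,a_2]/(a_1a_2)$ tensored with an exterior algebra on $2n$ generators of bidegree $(1,1)$.

For $0<N<b$, the cohomology of $\K(w)$ is an exterior algebra on $N-1$ generators of bidegree $(1,0)$ and $b-N-1$ generators of bidegree $(0,1)$, shifted by $(0,N)$. So it occurs in bidegree $(i,j)$ only if $i<N\leq j\leq2n$, and then it has $s$-degree $i+j-N$.

Fix $0\leq i<j\leq2n$. In bidegree $(i,j)$ the first page consists of:
\begin{itemize}
\item a term with $N=0$, of $s$-degree $j$ and dimension $\binom{2n}j$;
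\item the terms $N=i+1,\dots,j$, of $s$-degrees $j-1,\dots,i$.
\end{itemize}
The abutment has dimension $\binom{2n}i$ and lies in $s$-degree $i$. There is one term in each $s$-degree, so the differentials join these terms into a single complex, exact except at its last term.

Let $h_N$ be the dimension of the boundaries in the $N$-th term. Then $h_{i+1}=\binom{2n}j$. The $N$-th term has dimension $h_N+h_{N+1}$ for $i<N<j$, and the last term has dimension $h_j+\binom{2n}i$.

Multiply by $s^{i+j-N}$, and sum over all $(i,j)$ and all $N\equiv\epsilon$ with $i<N\leq j$. Writing $\theta^\epsilon$ for the sum of the $\theta_N$ with $0<N<b$ and $N\equiv\epsilon$, we get
\[
(2^{b-1}-1)(1+s)^{b-2}=\theta^\epsilon+s\,\theta^{1-\epsilon}+\sum_{m=0}^{2n}\kappa_m\binom{2n}{m}s^m,
\]
where
\[
\kappa_m=\#\{j\equiv\epsilon:\ m<j\leq2n\}-\#\{i\equiv\epsilon:\ 0\leq i<m\}=n-m .
\]
The last sum is thus $n(1-s)(1+s)^{b-2}$ for both values of $\epsilon$. Subtracting the two equations gives $\theta^0=\theta^1$, and then both equal $\theta$.
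\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{bound}
For all $k>k_0$ we have $\Theta_k\geq t^{c_k}\varphi(t)\,\theta(t^3)$.
\end{proposition}

\begin{proof}
We may assume that $b\geq3$. By Corollary \ref{periodcor}(2) we may also assume that $k-b>d/2+1$. Apply Lemma \ref{linear} to $\C=C^*(U_k,U_{k-b-1})$; its hypotheses hold by \eqref{Ck} and Corollary \ref{periodcor}(1). A class that dies in $H^*(\C)$ dies in $H^*(U_k)$. So it suffices to bound, in each degree,
\begin{equation}\label{ranks}
\dim\big(W_k\cap D(W_{<k})\big)=\rk(D\colon W_{<k}\to W_{\leq k})-\rk(D\colon W_{<k}\to W_{<k}).
\end{equation}

Grade the summand $\Phi\otimes W(w)$ of $W_l$ by $l-|w|-\nu$. The map $X$ preserves this grading. By Lemma \ref{connect} and Proposition \ref{first}, every component of $Y$ preserves or raises it. The components that preserve it are the multiples of $m_S\otimes\iota_S$, $S\notin w$. Call their sum $Y_0$, and put $D_0=X+Y_0$. This is the associated graded of $D$, so it is a differential.

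Replace $D$ by $D_0$ in \eqref{ranks}. The first rank cannot increase. The second cannot decrease: for $D$ it is the rank of $X$, by Lemma \ref{linear}(1), and for $D_0$ it is at least the rank of $X$. So it is enough to bound \eqref{ranks} for $D_0$.

The complex $(W_{\leq k},D_0)$ splits according to the value of $l-|w|$. The summands that meet $W_k$ are indexed by the integers $N\equiv k\bmod 2$ with $0\leq N\leq b$. The $N$-th summand is the sum of the $\Phi\otimes W(w)$ with $|w|\leq N$.

We remove the automorphisms $m_S$ by applying $\prod_{S\in w}m_S$ to the term $w$. There remain nonzero scalars on the edges of the cube of subsets of $B$. Since $b\geq3$, the map $\iota_S\iota_{S'}$ is nonzero on $W(w)$ for $S\neq S'$. So $Y_0^2=0$ forces the two products of scalars around each square to agree. After rescaling the terms, we may therefore take all the scalars to be $1$.

The $N$-th summand is now $\Phi$ tensored with the complex $(W_{\leq N},D)$ of $\K$, and Lemma \ref{cube} gives the bound.
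\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\Theta_k=t^{c_k}\varphi\,\theta+R_k$. Then $R_k\geq0$ by Proposition \ref{bound}, and $R_{k+2}=t^8R_k$ by Corollary \ref{periodcor}. Summing \eqref{step} over $k>k_0$ and using \eqref{PCk}, we find
\begin{equation}\label{sum}
P(M)=F(t)+(1+t^{-1})\,\frac{R_{k_0+1}+R_{k_0+2}}{1-t^8},
\end{equation}
where
\[
F=P(\B)-\frac{t^{4g-2}\varphi}{1-t^4}\left(\frac{(1+s)^{b-1}}{1-t^4}+(2^{b-1}-1)(1+s)^{b-2}-(1+t^{-1})\theta\right).
\]

We have $(2^{b-1}-1)(1+s)^{b-2}=(1+s)\theta+n(1-s)(1+s)^{b-2}$ and $s-t^{-1}=-t^{-1}(1-t^4)$. Therefore
\[
F=P(\B)-\frac{t^{4g-2}\varphi\,(1+s)^{b-1}}{(1-t^4)^2}
+t^{4g-3}\varphi\,(1+s)^{b-3}\left(2^{b-1}-1-n\,\frac{(1-t^3)(1+t)}{1-t^4}\right).
\]
This is the expression in the theorem.

The function $F$ has no pole at $t=1$. Indeed, the two products in the numerator of the first fraction in the theorem both have value $2^{4g-1}$ and logarithmic derivative $8g-\frac72$ at $t=1$, so their difference vanishes to second order.

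Since $M$ is a closed manifold, $P(M)$ is a polynomial. So the last term of \eqref{sum} stays bounded as $t\to1^-$. The $R_k$ have nonnegative coefficients, so they must vanish, and $P(M)=F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Divide the two products just considered by $2^{4g-1}$, and view them as probability generating functions. They have the same mean, and their variances are $(84g-49)/4$ and $(20g-8b-9)/4$. So the first fraction in the theorem takes the value $2^{4g-1}(16g+2b-10)/32$ at $t=1$. The second summand takes the value $2^{4g-3}\big(2^{b-1}-1-\frac34(b-1)\big)$. Adding these gives the total dimension, which is strictly increasing in the odd number $b$.

The connecting map $H^*(M)\cong H^*(U_{k_0})\to H^{*+1}(\C_{k_0+1})$ kills every class restricted from $\B$. Its image has dimension
\[
\Theta_{k_0+1}(1)=\varphi(1)\,\theta(1)=2^{4g-3}(2^{b-1}-1).
\]
Subtracting this from the total dimension gives the bound on the tautological classes.
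\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M.F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A 308 (1983), 523--615.

\bibitem{B1} T.J. Baird, \emph{Moduli spaces of vector bundles over a real curve: $\mathbb Z/2$-Betti numbers}, Canad. J. Math. 66 (2014), arXiv:1207.4960.

\bibitem{B2} T.J. Baird, \emph{Cohomology of the moduli space of rank two, odd degree vector bundles over a real curve}, SIGMA 12 (2016), 072, arXiv:1508.02318.

\bibitem{B3} T.J. Baird, \emph{Moduli spaces of vector bundles with fixed determinant over a real curve}, arXiv:1703.00778.

\bibitem{B4} T.J. Baird, \emph{Antiperfection of Yang--Mills Morse theory over a nonorientable surface}, arXiv:0902.4581.

\bibitem{BHH} I. Biswas, J. Huisman and J. Hurtubise, \emph{The moduli space of stable vector bundles over a real algebraic curve}, Math. Ann. 347 (2010), 201--233.

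\bibitem{DN} L. Dal Molin and F. Neumann, \emph{Cohomology of the moduli stacks of real vector bundles on type I real algebraic curves}, arXiv:2605.30298.

\bibitem{HL} N.-K. Ho and C.-C.M. Liu, \emph{Anti-perfect Morse stratification}, arXiv:0808.3974.

\bibitem{La} G. Laumon, \emph{Faisceaux automorphes li\'es aux s\'eries d'Eisenstein}, in Automorphic Forms, Shimura Varieties, and $L$-functions, Vol. I, Academic Press, 1990, 227--281.

\bibitem{LS} C.-C.M. Liu and F. Schaffhauser, \emph{The Yang--Mills equations over Klein surfaces}, J. Topol. 6 (2013), arXiv:1109.5164.

\bibitem{Mo} J.M. M\o ller, \emph{Nilpotent spaces of sections}, Trans. Amer. Math. Soc. 303 (1987), 733--741.

\bibitem{OT} C. Okonek and A. Teleman, \emph{Abelian Yang--Mills theory on Real tori and theta divisors of Klein surfaces}, Comm. Math. Phys. 323 (2013), 813--858.

\bibitem{Sch} F. Schaffhauser, \emph{Real points of coarse moduli schemes of vector bundles on a real algebraic curve}, J. Symplectic Geom. 10 (2012), 503--534.

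\bibitem{Sh} S.S. Shatz, \emph{The decomposition and specialization of algebraic families of vector bundles}, Compositio Math. 35 (1977), 163--187.

\end{thebibliography}

\end{document}
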